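\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\begin{document}

\title{\Large A short proof of the theorem on two cycles\\ of consecutive even lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gao, Li, Ma and Xie proved that an $n$-vertex graph without two cycles of consecutive even lengths has at most $\frac52(n-1)$ edges, with equality only if it is connected and all its blocks are copies of $K_5$.
We give a short, self-contained proof, including the case of equality.
An edge count in a minimal graph produces a suitable non-separating even cycle, and a $2$-coloring of one tree then finds the two cycles.
The argument needs neither a reduction to $3$-connected graphs nor the theorem of Bondy and Vince.
\end{abstract}

\section{Introduction}

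A classical theme in graph theory is to determine which patterns of cycle lengths are forced by a degree condition.
Answering a question of Erd\H{o}s, Bondy and Vince \cite{BV} showed that minimum degree three forces two cycles whose lengths are one or two apart.
Gao, Huo, Liu and Ma \cite{GHLM} extended this to $k$ cycles under minimum degree $k+1$.
For the average degree, the expected answer is the following.

\begin{conj}[Verstra\"ete \cite{V16}]\label{conj}
An $n$-vertex graph without $k$ cycles of consecutive even lengths has at most $\frac12(2k+1)(n-1)$ edges, and attains this bound only if all its blocks are copies of $K_{2k+1}$.
\end{conj}

For $k=1$ this is folklore. The purpose of this note is to give a simple proof for $k=2$.

\begin{thm}[Gao, Li, Ma and Xie \cite{GLMX}]\label{main}
If a graph $G$ has $n\ge2$ vertices and at least $\frac52(n-1)$ edges, then either $G$ has two cycles of consecutive even lengths, or $4\mid(n-1)$ and all blocks of $G$ are copies of $K_5$.
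\end{thm}

The proof in \cite{GLMX} handles $2$-cuts by combining the Bondy--Vince theorem with an inductive theorem on path lengths.
It handles $3$-connected graphs by a case analysis of disjoint and almost disjoint cycles.
Li, Pan and Shi \cite{LPS} later found the exact extremal number for every $n$, using Theorem~\ref{main} and both parts of its proof.
We know of no other proof of Theorem~\ref{main}.

Our simplification comes from using the edge count throughout.
In a minimal graph, every nonempty set $S$ that omits at least two vertices is incident with more than $\frac52|S|$ edges.
After discarding one edge for each vertex of $S$, we are still above $\frac32|S|$, the threshold for an even cycle.
This observation (Lemma~\ref{count}) takes the place of $3$-connectivity, so $2$-cuts need no separate theorem.
Counting also gives an odd and an even cycle with at most one common vertex, so the other configurations of \cite{GLMX} need not be considered.

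We keep several ideas from \cite[Section~3]{GLMX}: choosing an even cycle so that a component of its complement is maximal, summing parities in a tree over almost opposite (``quasi-diagonal'') pairs of that cycle, correcting parity by means of an odd cycle, and the detour in Case~3 of Section~\ref{sec:exist}.
The extremal choice goes back to Thomassen and Toft \cite{TT} and also underlies \cite{BV}.
Non-separating even cycles were studied earlier by Conlon \cite{Con}.

\subsection{Proof by reduction}

Call a graph $G$ \emph{dense} if $|G|\ge2$ and $e(G)\ge\frac52(|G|-1)$, where $|G|$ is its order. This forces $|G|\ge5$.
A dense graph is \emph{critical} if it has no dense subgraph of smaller order.
If $G$ has $c$ components, then summing over its blocks $H$ gives
\begin{equation}\label{blocks}
\sum_H e(H)=e(G)\qquad\text{and}\qquad\sum_H(|H|-1)=|G|-c.
\end{equation}
Hence every dense graph has a dense block, and every critical graph is $2$-connected.

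An even cycle $B$ of $G$ is \emph{good} if
\begin{itemize}
\item[(G1)] $G-V(B)$ is connected, and all but at most one of the vertices of $B$ have a neighbor in it; and
\item[(G2)] $G$ is bipartite, or some odd cycle of $G$ has at most one vertex on $B$.
\end{itemize}

Theorem~\ref{main} follows from the next two statements.

\begin{thm}\label{parity}
A $2$-connected graph with a good cycle has two cycles of consecutive even lengths.
\end{thm}

\begin{thm}\label{exist}
A critical graph other than $K_5$ has a good cycle or two cycles of consecutive even lengths.
\end{thm}

\begin{proof}[\bf Proof of Theorem~\ref{main}]
Suppose that $G$ has no two cycles of consecutive even lengths, and let $H$ be a dense block of $G$.
Then $H$ has a critical subgraph, which is a $K_5$ by Theorems~\ref{parity} and~\ref{exist}.
If $H$ had a further vertex, then by $2$-connectivity some path of length $\ell\ge2$ would join two vertices of this $K_5$ and otherwise avoid it.
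This would give cycles of lengths $\ell+1,\dots,\ell+4$, two of which are consecutive even numbers.
So $H=K_5$.

Thus every block $H$ satisfies $e(H)\le\frac52(|H|-1)$.
As $G$ is dense, \eqref{blocks} shows that $G$ is connected and that equality holds for every block.
Therefore all blocks are copies of $K_5$, and $n-1$ is four times their number.
\end{proof}

\subsection{Notation and organization}

Graphs are finite and simple.
For a vertex set or subgraph $S$, we write $N(S)$ for the set of vertices outside $S$ with a neighbor in $S$.
A vertex set is \emph{connected} if it is nonempty and induces a connected subgraph.
An \emph{arc} of a cycle is a path contained in it.

A \emph{theta-graph} is the union of three internally disjoint paths with the same two ends.
Two of the paths have equal parity, so it contains an even cycle.
We will use the folklore fact that
\begin{equation}\label{even}
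\text{a graph $H$ with $|H|\ge1$ and $e(H)>\tfrac32(|H|-1)$ has an even cycle.}
\end{equation}
Indeed, if $H$ has no theta-graph, then the fundamental cycles of a maximal spanning forest are edge-disjoint.
Each uses at least two forest edges, so at most $\frac12(|H|-1)$ edges lie outside the forest.

Sections~\ref{sec:parity} and~\ref{sec:exist} contain the proofs of Theorems~\ref{parity} and~\ref{exist}, and Section~\ref{sec:end} has some closing comments.

\section{Proof of Theorem~\ref{parity}}\label{sec:parity}

Let $B$ be a good cycle in a $2$-connected graph $G$. Put $F=G-V(B)$ and $N=N(F)$.
By (G1) we may write $B=v_0v_1\ldots v_{2k-1}v_0$, with indices modulo $2k$, so that $v_i\in N$ for all $i\ne0$.
A \emph{link} is a path of length at least two with both ends on $B$ and all inner vertices in $F$.

We first find a link $P$ of odd length.
If $G$ is bipartite, take any link from $v_1$ to $v_2$.
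Otherwise let $C$ be an odd cycle as in (G2), and take two disjoint paths from $C$ to $B$, each having exactly one vertex on $C$ and exactly one on $B$.
If $B$ and $C$ are disjoint, these exist by Menger's theorem.
If they share a vertex $u$, take the trivial path $u$ and a shortest path from $C-u$ to $B-u$ in $G-u$.
Joining the two paths along either arc of $C$ gives two links of different parities, and we let $P$ be the odd one.

Extend the interior of $P$ to a spanning tree of $F$.
Attach each vertex of $N$ to this tree as a leaf, using the end edges of $P$ for the ends of $P$.
The resulting tree $T$ contains $P$. Let $f:V(T)\to\mathbb Z_2$ be a proper $2$-coloring of $T$.

Suppose that $G$ has no two cycles of consecutive even lengths.
If $v_i,v_{i+k+1}\in N$, then the path between them in $T$ is a link, say of length $\ell$.
With the two arcs of $B$ it forms cycles of lengths $\ell+k-1$ and $\ell+k+1$.
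These must be odd, so
\begin{equation}\label{step}
f(v_{i+k+1})\equiv f(v_i)+k\pmod 2\qquad\text{whenever }v_i,v_{i+k+1}\in N.
\end{equation}

If $k$ is odd, start at $v_1$ and apply the step $i\mapsto i+k+1$ exactly $k$ times.
We visit only odd indices and return to $v_1$.
By \eqref{step} the color has changed an odd number of times, which is impossible.

If $k$ is even, then $k+1$ is coprime to $2k$.
So the pairs $v_iv_{i+k+1}$ form a single auxiliary cycle on $V(B)$, which stays connected if $v_0$ is deleted.
By \eqref{step}, $f$ is constant on $N$.
But the ends of the odd path $P\subseteq T$ have different colors, a contradiction. \qed

\section{Proof of Theorem~\ref{exist}}\label{sec:exist}

Throughout this section, $G$ is a critical graph of order $n$.

\begin{lem}\label{count}
Let $S\subseteq V(G)$ with $1\le|S|\le n-2$.
\begin{itemize}
\item[(a)] More than $\frac52|S|$ edges are incident with $S$.
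\item[(b)] If $u\notin S$ and each vertex of $S$ has at most one neighbor outside $S\cup\{u\}$, then $G[S\cup\{u\}]$ has an even cycle.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) holds because $G$ is dense and $G-S$ is not.
In (b), it follows that $G[S\cup\{u\}]$ has more than $\frac52|S|-|S|=\frac32|S|$ edges, so \eqref{even} applies.
\end{proof}

\begin{lem}\label{grow}
If $A$ is a connected set and $G-A$ has an even cycle, then $G-A$ has an even cycle that satisfies {\rm(G1)} in $G$.
\end{lem}

\begin{proof}
Let $F\supseteq A$ be a maximal connected set such that $R=G-F$ has an even cycle, and put $N=N(F)$.
Then $|N|\ge2$, since $G$ is $2$-connected. No vertex of $N$ can be added to $F$, so
\begin{equation}\label{all}
\text{every even cycle of $R$ contains all of $N$.}
\end{equation}
We claim that
\begin{equation}\label{three}
|N(S)|\ge3\quad\text{for every nonempty }S\subseteq V(R)\setminus N.
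\end{equation}
Indeed, note that $N(S)\subseteq V(R)$ and pick $u\in N(S)$.
If $|N(S)|\le2$, then Lemma~\ref{count}(b) gives an even cycle in $G[S\cup\{u\}]\subseteq R$.
It has at most one vertex in $N$, contrary to \eqref{all}.
This proves \eqref{three}.
It follows that $|N|\ge3$: either $N=V(R)$, or \eqref{three} applies to $S=V(R)\setminus N$.

Next we show that every even cycle $B$ of $R$ spans $R$.
Otherwise, by \eqref{all} and \eqref{three}, a component $K$ of $R-V(B)$ has three distinct neighbors on $B$.
Attach them as leaves to a spanning tree of $K$.
They divide $B$ into three arcs, and each arc forms a cycle with the tree path between its ends.
The three arcs have even total length, and so do the three tree paths.
Hence one of these three cycles is even. Let $Q$ be its tree path.
Since $B$ is even, $Q$ forms an even cycle with \emph{both} arcs of $B$ between its ends.
These two cycles have only two common vertices on $B$, but both contain $N\subseteq V(B)$, a contradiction.

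Fix an even cycle $B$ of $R$. Then $G-V(B)=G[F]$ is connected, and it remains to show that $S=V(B)\setminus N$ has at most one vertex.
If $|B|=4$, this follows from $|N|\ge3$. So let $|B|\ge6$.

Suppose that $B$ has two chords.
If they cross, their ends divide $B$ into four arcs, and we delete the interior of a longest one.
If they do not cross, we delete the interior of the arc cut off by the first chord on the side away from the second.
In both cases at least one vertex is deleted, and the rest of $B$ forms a theta-graph with the two chords.
This gives an even cycle that does not span $R$, which is impossible.

So $B$ has at most one chord, and at most $2|S|+1$ edges are incident with $S$.
By Lemma~\ref{count}(a), $|S|\le1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{exist}]
Assume that $G\ne K_5$ and that $G$ has no two cycles of consecutive even lengths.
Being critical, $G$ contains no $K_5$.
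It suffices to find a connected set $A$ such that $G-A$ has an even cycle and, unless $G$ is bipartite, $A$ contains all but one vertex of some odd cycle.
The cycle given by Lemma~\ref{grow} is then good.

\medskip
\textbf{Case 1.} $G$ is bipartite.
\medskip

For any vertex $a$ we have $e(G-a)\ge\frac52(n-1)-(n-1)>\frac32(n-2)$. By \eqref{even} we may take $A=\{a\}$.

\medskip
\textbf{Case 2.} $G$ has a triangle.
\medskip

Let $a$ lie in a triangle, and let $H$ be a component of $G[N(a)]$ with at least one edge.
Then $H\ne K_4$. Also $H$ has no path on five vertices, since together with $a$ this would give cycles of lengths $4$ and $6$.
A connected graph of minimum degree at least three has a cycle of length at least four, so it is $K_4$ or has a path on five vertices.
Hence some vertex $b$ has degree one or two in $H$.

Thus $ab$ lies in a triangle, and $a,b$ have at most two common neighbors.
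At most $1+(n-2)+2$ edges are incident with $\{a,b\}$, so
\[
e(G-\{a,b\})\ge\tfrac52(n-1)-(n+1)>\tfrac32(n-3).
\]
By \eqref{even} we may take $A=\{a,b\}$.

\medskip
\textbf{Case 3.} $G$ is triangle-free and not bipartite.
\medskip

Let $C$ be a shortest odd cycle. It has no chord and $e(G)>n$, so $G-V(C)$ has a component $K$.
We will find $u\in V(C)$ such that each vertex of $K$ has at most one neighbor on $C-u$.
Then $G[V(K)\cup\{u\}]$ has an even cycle by Lemma~\ref{count}(b), and we may take $A=V(C)\setminus\{u\}$.

Any $u$ will do unless some $w\in V(K)$ has two neighbors $x,z$ on $C$.
In that case the odd arc between $x$ and $z$ forms an odd cycle with $w$.
By the choice of $C$, the even arc has length two, say $xyz$.

Suppose that $K$ has a neighbor $v\in V(C)\setminus\{x,y,z\}$, and let $P$ be a path from $w$ to $v$ with $P-v\subseteq K$.
The vertex $v$ splits the odd path $C-y$ into two parts of different parities.
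By the symmetry between $x$ and $z$, we may assume that the part from $v$ to $x$ forms an even cycle with $P$ and the edge $xw$.
Replacing $xw$ by the path $xyzw$ lengthens this cycle by two, a contradiction.

Hence $N(K)\subseteq\{x,y,z\}$.
As $G$ is triangle-free, no vertex is adjacent to both $x$ and $y$, so $u=z$ is as required.
\end{proof}

\section{Concluding remarks}\label{sec:end}

Gao, Li, Ma and Xie \cite{GLMX} also showed that $3$-connectivity alone forces two cycles of consecutive even lengths in graphs with at least six vertices.
That statement covers much sparser graphs, such as cubic ones.
Our argument bypasses it and does not reprove it.

For $k\ge3$, Lin \cite{Lin} has verified Conjecture~\ref{conj} in the range $2k+2\le n\le4k+1$.
The count in Lemma~\ref{count} has a direct analogue for every $k$, since $\frac{2k+1}2-1$ is the conjectured constant for $k-1$ cycles.
Theorem~\ref{parity}, however, takes its two lengths from the two arcs of a single cycle, so extending the method would require a richer structure in place of $B$.

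\end{document}
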